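\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\CN}{\mathcal N_{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sw}{\mathrm{sw}}

\begin{document}
\title{Receiver-Distributed Entanglement for Data Transmission over a Symmetrizable Bosonic Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N\"otzel and Seitz showed that two-mode squeezed states, distributed under attack, can restore communication over a symmetrizable optical channel when the jammer has three states to choose from. We admit jammers of any fixed power that use arbitrary quantum states, entangled across all transmissions. Once such a jammer can imitate the sender, entanglement made by the sender is useless. We prove that entanglement made by the receiver, and sent over a short jammed return link, restores the full randomness-assisted capacity without any preshared resource. Let $s$ be the signal-to-noise ratio of the return link. At every rate below capacity, the least asymptotic error is $\frac12(1-\sqrt{1-e^{-s}})$ with entanglement and $\Phi(-\sqrt{s/2})$ without it, up to a factor independent of $s$. The factor is one at low rates if the jammer's received power is less than twice the sender's. Entanglement therefore multiplies the error exponent by exactly four.
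\end{abstract}

\begin{IEEEkeywords}
Arbitrarily varying channel, bosonic channel, entanglement, jamming, quantum illumination
\end{IEEEkeywords}

\section{Introduction}
The arbitrarily varying channel (AVC) of Blackwell, Breiman and Thomasian \cite{bbt} describes communication against a jammer who knows the code. A short secret key suffices to reach its randomness-assisted capacity $\bar C$ \cite{elimination}. Without a key, a jammer who can imitate the sender forces the capacity to zero \cite{ericson}. Such channels are called \emph{symmetrizable}. For Gaussian channels this happens as soon as the jammer is as strong as the sender \cite{cn}. A correlated source can replace the key \cite{ac,bn}, and noiseless feedback also helps \cite{feedback}, but both resources are assumed to be out of the jammer's reach.

In the optical version of the problem, sender and jammer feed the two ports of a beam splitter. The capacity $\bar C$ was first studied for semi-classical jammers \cite{ns25}. Seitz and N\"otzel recently showed that it equals the thermal-loss capacity against all energy-limited quantum jammers, provided that a key of logarithmic length is shared in advance \cite{sn26}.

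Two works dispense with the key by distributing correlations under attack. In \cite{source}, the sender transmits halves of two-mode squeezed vacuum (TMSV) states and measures the other halves. This achieves the $\bar C$ of a binarized homodyne channel, at transmissivity $1/2$, against a jammer with three states and the sender's energy. In \cite{ns26}, a positive rate is obtained against jammers that use displaced thermal states. Both schemes rely on the jammer being unable to copy the sender's procedure. Neither shows that entanglement is needed, and \cite{ns26} observes that classical correlations do the same job there. This leaves the question: \emph{Can entanglement distributed under attack overcome a jammer who may prepare any state, and can it achieve something that no unentangled strategy can?}

We answer both parts affirmatively by reversing the direction of distribution. Before the $n$ forward transmissions, the receiver sends $k\ll n$ modes with $W$ photons in total to the sender. This return link is a beam splitter of the same transmissivity $\eta$, and the jammer may spend on it another full block budget of $nP$ photons. With $\eta':=1-\eta$, the relevant parameters are
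\begin{align}\label{eq:s}
N:=\frac{\eta' nP}{k},\qquad s:=\frac{\eta W}{N}.
\end{align}
The sender describes what she received, and the receiver checks her description against the halves he kept. We show that $\bar C$ is achievable against an imitating jammer if and only if $s\to\infty$. For finite $s$ we bound the least error from both sides, with and without entanglement.

The check is a form of quantum illumination \cite{lloyd,tan}, which has also been proposed against passive eavesdropping \cite{shapiro} and radar spoofing \cite{blakely}. Turning a heterodyne record into a displacement of the idlers is due to Shi, Zhang and Zhuang \cite{shi}; see also \cite{reichert}. Our bound for entangled probes adapts the fidelity argument of Nair and Gu \cite{nairgu}. De Palma and Borregaard \cite{dpb} proved coherent states optimal for asymmetric target detection without a memory; our unentangled bound concerns a different test and has a different proof. List decoding of symmetrizable channels is studied in \cite{hughes,hk}, and pruning a list by authentication follows Langberg \cite{langberg}. Our contribution is a keyless protocol that withstands all jammer states, together with a matching attack.

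Section~\ref{sec:pre} fixes the model. Section~\ref{sec:proc} analyzes the distribution of correlations, and Section~\ref{sec:main} states and proves the result.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
For $z,z'\in\mathbb C^m$ we write $\ip{z}{z'}=\sum_i\bar z_iz_i'$. The law $\CN(v)$ has independent circular Gaussian entries with $\mathbb E|z_i|^2=v$. The standard normal distribution function is $\Phi$, and $g(x)=(x+1)\log_2(x+1)-x\log_2x$. The total photon number operator is $\hat N$. A state \emph{has at most $J$ photons} if it is supported on the subspace $\hat N\le J$. All $o(1)$ terms refer to $n\to\infty$ and are uniform in the jammer's choice.

\subsection{Arbitrarily Varying Channels}
Fix $\eta\in(0,1)$ and $E,P>0$. In either direction, a signal mode $\hat a$ and a jammer mode $\hat b$ produce the output $\sqrt\eta\,\hat a+\sqrt{\eta'}\,\hat b$. The number of return modes satisfies
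\begin{align}\label{eq:k}
k/\sqrt n\to\infty,\qquad (k\log n)/n\to0 .
\end{align}
A code with $M$ messages has three parts.
\begin{itemize}
\item The receiver prepares a state $\omega_{AB}$. He keeps the memory $B$ and sends the $k$-mode probe $A$, of mean photon number at most $W$, over the return link.
\item To send $m$, the sender applies a channel $\mathcal E_m$ to the $k$ modes she receives. Its output, an $n$-mode state with at most $nE$ photons, enters the forward link.
\item The receiver measures $B$ together with the $n$ output modes.
\end{itemize}
The code is \emph{unentangled} if $\omega_{AB}$ is a mixture, possibly continuous, of product states of $A$ and $B$. The probe of such a code may still be squeezed, non-Gaussian or entangled among its own modes.

The jammer knows the code. He chooses any joint state of his $k+n$ modes that has at most $nP$ photons on each link. As in \cite{source,sn26}, he sees neither the message nor any light. The error of a code is the supremum over these states of the error probability for a uniform message. Let $\varepsilon_n^\ent(R)$ be the infimum of the error over all codes with $M\ge2^{nR}$, and $\varepsilon_n^\sep(R)$ the infimum over unentangled ones. Put
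\begin{align}
\bar C=\bar C(E,P):=g(\eta E+\eta'P)-g(\eta'P).
\end{align}
We use the following result \cite[Theorem 2, Remark 1]{sn26}.

\medskip\noindent\textbf{Keyed codes.} For $R<\bar C(E,P)$ there are forward-only codes with at least $2^{nR}$ messages and a uniform shared key of $O(\log n)$ bits, whose codewords are coherent states of mean photon number at most $nE$. Their error, averaged over message and key, tends to zero uniformly over jammer states with at most $nP$ photons.\medskip

Our lower bounds assume that the jammer can afford to imitate the sender:
\begin{align}\label{eq:S}
\eta'P>\eta E+\max\{2\eta-1,0\},\qquad\text{or}\qquad \eta=\tfrac12\text{ and }P\ge E .
\end{align}
The parameters of \cite{source} are $\eta=1/2$ and $P=E$.

\subsection{Quantum Optics}
See \cite{weedbrook} for background. A unit vector $f\in\mathbb C^m$ defines a mode. In the coherent state $\ket z$, this mode is in the coherent state $\ket{\ip fz}$. Heterodyne detection is the POVM $\pi^{-m}|z\rangle\langle z|\,d^{2m}z$.

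\subsubsection*{Heterodyning behind a beam splitter}
A beam splitter maps coherent states to coherent states by a unitary change of amplitudes. Heterodyning both outputs is therefore the same measurement as heterodyning both inputs and relabeling the outcomes. Jointly with all other systems, the outcome at our output port can thus be represented as
\begin{align}\label{eq:het}
\sqrt\eta\,u+\sqrt{\eta'}\,\zeta,
\end{align}
where $u$ and $\zeta$ are heterodyne outcomes on the signal and jammer inputs. This holds for every input state.

\subsubsection*{Tails}
Heterodyne $m$ orthonormal modes of a state with at most $J$ photons. The POVM of $\|\zeta\|^2$ is invariant under passive unitaries, so it is a function of the photon number $j$ of these modes. Given $j$, the variable $\|\zeta\|^2$ is Gamma distributed with shape $j+m$. The Chernoff bound gives
\begin{align}\label{eq:tail}
\mathbb P\big(\|\zeta\|^2>(1+\theta)(J+m)\big)\le e^{-(J+m)(\theta-\ln(1+\theta))},\qquad\theta>0 .
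\end{align}

\subsubsection*{Additive noise}
Let $\mathcal A_v$ displace by a $\CN(v)$ vector. It equals pure loss of transmissivity $1/(v+1)$ followed by a quantum-limited amplifier of gain $v+1$. For $v\ge1$ it also equals heterodyning, adding $\CN(v-1)$ to the outcome, and preparing the corresponding coherent state.

\subsubsection*{TMSV states}
The TMSV state with $\nu$ photons per mode is $\sqrt{1-\lambda^2}\sum_j\lambda^j\ket{j,j}$, where $\lambda^2=\nu/(1+\nu)$. Heterodyning either half gives $u\sim\CN(1+\nu)$ and leaves the other half in the coherent state $\ket{\lambda\bar u}$.

\section{Correlation Distribution Procedure}\label{sec:proc}
Fix $s>0$ and let $W=sN/\eta$. The receiver prepares $k$ TMSV states with $\nu=W/k$ and keeps the idlers. By \eqref{eq:k}, $\nu\to0$ and $\lambda\to0$. The sender heterodynes her $k$ modes. By \eqref{eq:het}, we may describe her outcome and the idlers as
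\begin{align}
y=\sqrt\eta\,u+\sqrt{\eta'}\,\zeta_0,\qquad\ket{\lambda\bar u},
\end{align}
where $\zeta_0$ is the heterodyne outcome on the jammer's return modes. The vector $u\sim\CN(1+\nu)$ is independent of the outcomes of all measurements on the jammer's modes.

Put $\delta_n=(k/n)^{1/4}$ and $r=(1+\delta_n)\sqrt{kN}$. A \emph{tag} is a point of $k^{-1/2}(\mathbb Z+i\mathbb Z)^k$ of norm at most $r$. There are at most $(2r\sqrt k+1)^{2k}=2^{o(n)}$ tags. With probability $1-o(1)$ we have $\|u\|\le2\sqrt k$ and, by \eqref{eq:tail}, $\|\zeta_0\|^2\le(1+\delta_n/2)(nP+k)$. Since $\sqrt k=o(\delta_n\sqrt n)$, this implies $\|y\|\le r-1$ for large $n$. The sender then rounds $y$ to a tag $\hat y$ with $\|\hat y-y\|\le1$. Otherwise she sets $\hat y=0$.

Let $\kappa=\lambda\sqrt\eta\,k(1+\nu)$. For distinct tags $y_1,y_2$ define an idler mode and an amplitude by
\begin{align}
f(y_1,y_2)=\frac{\bar y_1-\bar y_2}{\|y_1-y_2\|},\qquad a(y_1,y_2)=\frac{\kappa}{\|y_1-y_2\|}.
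\end{align}
Since $\kappa^2=\eta kW(1+\nu)$ and $\|y_1-y_2\|\le2r$, every pair satisfies
\begin{align}\label{eq:a}
a(y_1,y_2)^2\ge s/4-o(1).
\end{align}
The receiver can compute $f$ and $a$ from the tags alone. The next lemma shows that they describe his idlers whatever the jammer does.

\begin{lemma}\label{lem:tag}
Let $y'$ be a random tag such that $(y',\zeta_0)$ is independent of $u$. With probability $1-o(1)$ we have $y'\ne\hat y$, and the idler mode $f(\hat y,y')$ is in a coherent state of amplitude $a(\hat y,y')+o(1)$.
\end{lemma}
\begin{proof}
Condition on $v:=\sqrt{\eta'}\zeta_0-y'$. When rounding succeeds, $d:=\hat y-y'=\sqrt\eta\,u+v+q$ with $\|q\|\le1$. Let $T=\min\{\lambda^{-1/2},k^{1/4}\}$, so that $T\to\infty$. By Chebyshev's inequality, with probability $1-O(T^{-2})$,
\begin{align}
\big|\|u\|^2-k(1+\nu)\big|\le T\sqrt k,\qquad|\ip vu|\le T\|v\|.
\end{align}
On this event, for large $n$,
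\begin{align}
\|\sqrt\eta\,u+v\|^2\ge\eta\|u\|^2+\tfrac12\|v\|^2-2T^2\ge\tfrac12(\eta k+\|v\|^2).
\end{align}
Hence $\|d\|\ge c(\sqrt k+\|v\|)>0$ for some $c=c(\eta)>0$. Moreover,
\begin{align}
\big|\ip du-\sqrt\eta\,k(1+\nu)\big|\le T\sqrt k+T\|v\|+\|u\|\le2T(\sqrt k+\|v\|).
\end{align}
The amplitude of the mode is $\lambda\overline{\ip du}/\|d\|$. It differs from $\kappa/\|d\|$ by at most $2\lambda T/c\le2\sqrt\lambda/c$.
\end{proof}

Exchanging the two tags reverses the sign of $f$. Deciding which of two tags is genuine thus amounts to distinguishing $\ket{a}$ from $\ket{-a}$, with $a^2\ge s/4-o(1)$.

\section{Main Result and Proof}\label{sec:main}
Define
\begin{align}
p_\ent(s)=\tfrac12\big(1-\sqrt{1-e^{-s}}\big),\qquad p_\sep(s)=\Phi\big(-\sqrt{s/2}\big).
\end{align}
These are the Helstrom error and the heterodyne error for the states $\ket{\pm\sqrt s/2}$. We have $e^{-s}/4\le p_\ent(s)\le e^{-s}/2$, whereas $p_\sep(s)=e^{-s/4+O(\log s)}$ as $s\to\infty$.

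\begin{theorem}\label{thm:main}
Let $\eta\in(0,1)$, $E,P,s>0$ and $0<R<\bar C$. Let $k$ satisfy \eqref{eq:k} and $W=sN/\eta$. For $\star\in\{\ent,\sep\}$ the following hold.
\begin{enumerate}
\item There is $K=K(\eta,E,P,R)$ such that $\limsup_n\varepsilon_n^\star(R)\le K\,p_\star(s)$.
\item If $\eta'P<2\eta E$, there is $R_0=R_0(\eta,E,P)>0$ such that $K=1$ is valid for all $R<R_0$.
\item If \eqref{eq:S} holds, then $\liminf_n\varepsilon_n^\star(R)\ge p_\star(s)$.
\end{enumerate}
The upper bounds are attained with TMSV probes for $\star=\ent$ and with coherent probes for $\star=\sep$.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{eq:k} and \eqref{eq:S}, and let $W=W_n$ grow at most polynomially. The supremum of the rates achievable with vanishing error is $\bar C$ if $kW/n\to\infty$, and zero otherwise.
\end{corollary}

\begin{remark}
Letting $s\to0$ in part 3 shows that, without a return link, the error is asymptotically at least $1/2$. This covers every use of entanglement made by the sender, so the approach of \cite{source,ns26} cannot be extended to unrestricted jammers. In contrast, $k=\lceil n^{2/3}\rceil$ return modes with $W=n^{1/3}\log n$ photons achieve $\bar C$ for every $P$.
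\end{remark}

\begin{remark}
Coherent probes suffice for Corollary~\ref{cor}, but under \eqref{eq:S} they need asymptotically four times as many photons for a given small error, and so does every other unentangled probe. For each $R<\bar C$ and all large $s$, there is an error level at which entangled codes achieve $R$ while unentangled codes achieve no positive rate. For $\eta=1/2$, $E\le P<2E$ and $R<R_0$, the limits are exactly $p_\ent(s)<p_\sep(s)$ for every $s>0$. At $s=10$ they are about $1.1\cdot10^{-5}$ and $1.3\cdot10^{-2}$.
\end{remark}

\begin{remark}
The result needs a return link, an ideal idler memory for the entangled bound, and the collective decoder of \cite{sn26} at high rates. We do not determine the best $K$ outside part 2. Jammers who eavesdrop and protocols with several rounds are not treated.
\end{remark}

The proof rests on three statements. The first delivers the sender's tag within a short list whose false entries are fixed by the jammer alone. The second selects the true entry. The third describes the attack.

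\subsubsection*{Lists Fixed by the Jammer}
\begin{lemma}\label{lem:list}
Let $\beta\in(0,1]$, $E_0>0$, $\ell=\lfloor\beta n\rfloor$ and $L=\lfloor\eta'P/(\eta\beta E_0)\rfloor$. There is $R_0>0$ with the following property. A payload $x$ from a set of size at most $2^{nR_0}$ can be sent with $\ell$ pulses $\ket{\pm\sqrt{E_0}}$ so that, with probability $1-o(1)$, a heterodyne receiver obtains a list $\mathcal L$ with
\begin{align}
x\in\mathcal L\subset\{x\}\cup\Lambda(\zeta),\qquad|\Lambda(\zeta)|\le L .
\end{align}
Here $\Lambda$ is a function of the heterodyne outcome $\zeta$ on the jammer's $\ell$ modes. The payload may be correlated with $\zeta$.
\end{lemma}
\begin{proof}
Choose $\theta\in(0,1/3)$ and then an integer $L'\ge L+1$ such that
\begin{align}\label{eq:theta}
\min\{(L+1)(1-3\theta)^2,\;L'\theta^2/4\}\;\eta\beta E_0>(1+\theta)^2\eta'P .
\end{align}
Let $0<\mu\le\theta/L'$ be a small constant and $X=\lfloor e^{\mu^2\ell/5}\rfloor$. For large $n$ there are unit vectors $c_1,\dots,c_X\in\{\pm\ell^{-1/2}\}^\ell$ with $|\ip{c_i}{c_j}|\le\mu$ for $i\ne j$. Indeed, by Hoeffding's inequality a random choice fails with probability at most $X^2e^{-\mu^2\ell/2}<1$.

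Take $R_0<\mu^2\beta/5$ and assign $n$ indices to each payload, disjointly. The sender picks one of the indices of $x$ uniformly at random, say $i$, and sends $\ket{\sqrt{\ell E_0}\,c_i}$. Put $b=\sqrt{\eta\ell E_0}$. By \eqref{eq:het}, the receiver observes
\begin{align}
z=b\,c_i+\sqrt\eta\,w+\sqrt{\eta'}\,\zeta,\qquad w\sim\CN(1).
\end{align}
He lists the payloads of all indices $j$ with $\re\ip{c_j}{z}\ge(1-\theta)b$.

For a nonempty set $I$ of at most $L'$ indices let $c_I=\sum_{j\in I}c_j$, so that $\|c_I\|^2\le(1+\theta)|I|$. Consider the event that, for all such $I$ and all $j$,
\begin{align}
|\ip{c_I}{\zeta}|^2\le(1+\theta)(nP+1)\|c_I\|^2,\qquad\sqrt\eta\,|\re\ip{c_j}{w}|\le\theta b/2 .
\end{align}
By \eqref{eq:tail} with $m=1$ and the Gaussian tail bound, it fails with probability at most
\begin{align}
L'X^{L'}e^{-nP(\theta-\ln(1+\theta))}+2Xe^{-\theta^2\ell E_0/4}.
\end{align}
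We fix $\mu$ so small that this tends to zero, and work on the event.

Write $\xi_j=\sqrt{\eta'}\re\ip{c_j}{\zeta}$ and let $t>0$. If $\xi_j\ge t$ for all $j\in I$, or $\xi_j\le-t$ for all $j\in I$, then summing over $I$ gives $|I|\,t^2\le(1+\theta)^2\eta'(nP+1)$. By \eqref{eq:theta}, for large $n$, at most $L$ indices have $\xi_j\ge(1-3\theta)b$, and fewer than $L'$ have $\xi_j\le-\theta b/2$.

Let $\Lambda(\zeta)$ consist of the payloads of the former indices, and set $\Lambda(\zeta)=\emptyset$ for those $\zeta$ with more than $L$ of them. The index $i$ passes the receiver's test unless it is one of the latter, which has probability at most $L'/n$. Any $j\ne i$ that passes satisfies $\xi_j\ge(1-\theta-\mu-\theta/2)b\ge(1-3\theta)b$, so its payload lies in $\Lambda(\zeta)$.
\end{proof}

\subsubsection*{Selecting the True Entry}
\begin{lemma}\label{lem:select}
Run the procedure of Section~\ref{sec:proc}, and use Lemma~\ref{lem:list} to send a payload that includes $\hat y$. The receiver can recover the payload with asymptotic error at most $4Le^{-s}$, and at most $p_\ent(s)$ if $L\le1$. An unentangled version has asymptotic error at most $L\,p_\sep(s)$.
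\end{lemma}
\begin{proof}
The pair $(\zeta_0,\zeta)$ is independent of $u$, so Lemma~\ref{lem:tag} applies to each of the at most $L$ tags occurring in $\Lambda(\zeta)$. Condition on all classical variables, and assume that the conclusions of both lemmas hold. The idlers are then in the pure state $\psi=\ket{\lambda\bar u}$. Let $y_1,y_2,\dots$ be the tags of the list entries, let $t$ be the true entry, and write $f_{ij}=f(y_i,y_j)$ and $a_{ij}=a(y_i,y_j)$. For $j\ne t$, the mode $f_{tj}$ has amplitude $a_{tj}+o(1)$, and $f_{jt}$ has amplitude $-a_{tj}+o(1)$.

If $L\le1$, there are at most two entries. When there are two, the receiver applies the Helstrom measurement for $\ket{\pm a_{12}}$ to the mode $f_{12}$. By \eqref{eq:a}, under either hypothesis he errs with probability at most
\begin{align}
\tfrac12\Big(1-\sqrt{1-e^{-4a_{12}^2}}\Big)+o(1)\le p_\ent(s)+o(1).
\end{align}

For general $L$, let $\Pi_{ij}$ project the mode $f_{ij}$ onto $\ket{a_{ij}}$ and act trivially on the orthogonal modes. Set $\Pi_{ij}=0$ if $y_i=y_j$. Fix $\tau>0$, and let $Q_i$ be the spectral projector of $H_i=\sum_{j\ne i}(\one-\Pi_{ij})$ for the interval $[0,\tau]$. Since $\ip{\psi}{H_t\psi}=o(1)$, Markov's inequality gives $\|(\one-Q_t)\psi\|^2=o(1)$. For $i\ne t$ we have $Q_i(\one-\Pi_{it})Q_i\le Q_iH_iQ_i\le\tau$, and therefore
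\begin{align}
\|Q_i\psi\|\le\|\Pi_{it}\psi\|+\|Q_i(\one-\Pi_{it})\|\le e^{-s/2}+\sqrt\tau+o(1).
\end{align}
The receiver measures $Q_1,Q_2,\dots$ in turn and selects the first entry accepted. Gao's union bound \cite{gao,kmw} states that $1-\|F_m\cdots F_1\psi\|^2\le4\sum_i\|(\one-F_i)\psi\|^2$ for projectors $F_i$. Applied to $\one-Q_1,\dots,\one-Q_{t-1},Q_t$, it bounds the error by $4L(e^{-s/2}+\sqrt\tau)^2+o(1)$. Now let $\tau\to0$ slowly with $n$.

In the unentangled version the receiver heterodynes the idlers and obtains $h=\lambda\bar u+w'$, with independent $w'\sim\CN(1)$. He selects the entry maximizing $\re\ip{\bar y_i}{h}$. An entry $j\ne t$ wins or ties only if $\re\ip{f_{tj}}{h}\le0$. This variable is normal with mean $a_{tj}+o(1)$ and variance $1/2$. By \eqref{eq:a} and the union bound, the error is at most $L\,p_\sep(s)+o(1)$. The idlers can be heterodyned before the probe is sent, without changing any statistics. The probe is then the coherent state $\ket{\lambda\bar h}$ and the memory is classical.
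\end{proof}

\subsubsection*{The Attack}
The jammer simulates a second sender, whose input carries noise anticorrelated with the noise he sends to the real one. Fix $\delta\in(0,1)$ and $N_+\ge1$, and put $N_-=2(1-\delta)N$. He draws independent $w_\pm\sim\CN(N_\pm)$ in $\mathbb C^k$ and injects $\ket{(w_++w_-)/\sqrt{2\eta'}}$ into the return link. Let $A'$ be the system that reaches the sender. The jammer also prepares a system $A''$ in the state $\ket{(w_+-w_-)/\sqrt2}$. Let $\Omega$ be the state of $BA'A''$, averaged over $w_\pm$, and let $\Omega^\sw$ be obtained by exchanging $A'$ and $A''$.

\begin{lemma}\label{lem:attack}
Under \eqref{eq:S}, every code with $M$ messages has error at least
\begin{align}
\tfrac12(1-\Delta)-\tfrac1{2M}-o(1),\qquad\Delta:=\tfrac12\|\Omega-\Omega^\sw\|_1 .
\end{align}
\end{lemma}
\begin{proof}
Let $G=\eta/\eta'$. Let $\mathcal T$ act on each forward mode as pure loss of transmissivity $G$ if $G\le1$, and as a quantum-limited amplifier of gain $G$ otherwise. The jammer picks $m'$ uniformly, applies $\mathcal T\circ\mathcal E_{m'}$ to $A''$, and injects the result into the forward link.

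We first check his budget. His return state is thermal. Its photon number has mean $(1-\delta)nP+O(k)$ and standard deviation $O(n/\sqrt k)$. Given $j\le nE$ input photons, the output photon number of $\mathcal T$ has mean $Gj+n\max\{G-1,0\}$ and variance $O(n)$. If the strict inequality in \eqref{eq:S} holds, it is at most $nP$ with probability $1-o(1)$, by Chebyshev's inequality. If $\eta=1/2$ and $P\ge E$, then $\mathcal T$ is the identity and the bound holds surely. By the gentle measurement lemma, the jammer's state is within trace distance $o(1)$ of an admissible one. It thus suffices to bound the error probability $\varepsilon'$ under this attack.

The dual of $\mathcal T$ maps the displacement operator $D(\xi)$ to $D(\sqrt G\xi)e^{-|1-G|\|\xi\|^2/2}$. Hence the dual of the channel from the two encoder outputs to the receiver is
\begin{align}
D(\xi)\mapsto D(\sqrt\eta\,\xi)\otimes D(\sqrt\eta\,\xi)\,e^{-|1-2\eta|\|\xi\|^2/2}.
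\end{align}
This channel is therefore invariant under exchanging its two inputs.

Consider the following test on $BA'A''$. Draw independent uniform $m,m'$, apply $\mathcal E_m\otimes\mathcal E_{m'}$, the above channel and the decoder, and accept if the result is $m$. The test accepts $\Omega$ with probability $1-\varepsilon'$. By the symmetry, it accepts $\Omega^\sw$ with the probability that the receiver outputs the jammer's message under the attack. That probability is at most $\varepsilon'+1/M$. Thus $1-2\varepsilon'-1/M\le\Delta$.
\end{proof}

In the Appendix we show that, once $N_->1$,
\begin{align}
\Delta&\le\sqrt{1-\big(1-\tfrac{\eta}{N_-+1}\big)^{2W}}&&\text{for every code,}\label{eq:Dent}\\
\Delta&\le1-2\Phi\Big(-\sqrt{\tfrac{\eta(1+1/N_+)W}{N_--1}}\Big)&&\text{for unentangled codes.}\label{eq:Dsep}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 1, choose $\beta\in(0,1)$ and $E_0<E$ such that
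\begin{align}
(1-\beta)\,\bar C\big(E_0,P/(1-\beta)\big)>R .
\end{align}
The sender draws a key privately. On the first $\ell$ forward modes she sends the key and $\hat y$ by Lemma~\ref{lem:list}. This is possible because there are only $2^{o(n)}$ such pairs. On the other $n-\ell$ modes she sends the message with a keyed code for the parameters $E_0$ and $P/(1-\beta)$. The receiver selects a list entry by Lemma~\ref{lem:select} and decodes with its key.

An error requires that the wrong entry is selected or that the decoder for the true key fails. The probability of the second event depends only on the jammer's marginal on the last $n-\ell$ modes. That marginal is independent of key and message and has at most $nP\le(n-\ell)P/(1-\beta)$ photons, so the probability is $o(1)$. Lemma~\ref{lem:select} and $e^{-s}\le4p_\ent(s)$ give the claim with $K=16\max\{L,1\}$.

It remains to meet the sender's photon constraint. Each state she sends is coherent with mean photon number at most $nE_0$. Replacing it by its normalized projection onto $\hat N\le nE$ changes the error by $o(1)$.

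For part 2, take $\beta=1$ and $E_0<E$ with $\eta'P<2\eta E_0$, so that $L\le1$. For $R<R_0$, the message and $\hat y$ together fit into the payload of Lemma~\ref{lem:list}. Lemma~\ref{lem:select} and the same projection give the claim.

For part 3, recall that $\eta W=sN$ and $N\to\infty$. The right sides of \eqref{eq:Dent} and \eqref{eq:Dsep} converge to
\begin{align}
\sqrt{1-e^{-s/(1-\delta)}}\qquad\text{and}\qquad1-2\Phi\Big(-\sqrt{\tfrac{s(1+1/N_+)}{2(1-\delta)}}\Big).
\end{align}
Apply Lemma~\ref{lem:attack}, where $M\to\infty$, and then let $\delta\to0$ and $N_+\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The least error does not increase with $W$. If $kW/n\to\infty$, part 1 therefore applies with every fixed $s$, and all $R<\bar C$ are achievable. Otherwise $s$ is bounded along a subsequence, and part 3 keeps the error away from zero there.

To exclude rates above $\bar C$, let the jammer send vacuum on the return link and thermal light with $P-\delta$ photons per mode on the forward link. This is admissible up to $o(1)$. We may assume that $\omega_{AB}$ is pure, so that $B$ has entropy at most $k\,g(W/k)=o(n)$. Adding $B$ to the forward output raises the Holevo information by at most twice this entropy. The forward output alone carries at most $n\bar C(E,P-\delta)$ bits, by the capacity theorem for the thermal-loss channel \cite{ggch}. Fano's inequality and $\delta\to0$ complete the proof.
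\end{proof}

\appendix
We prove \eqref{eq:Dent} and \eqref{eq:Dsep}. Pass from $A',A''$ to the modes $\hat c_\pm=(\hat a'\pm\hat a'')/\sqrt2$. Then $\Omega$ arises from $\omega_{AB}$ in two steps. First, a passive network sends a fraction $\eta/2$ of each probe mode to $\hat c_+$ and a fraction $\eta/2$ to $\hat c_-$. Second, $\mathcal A_{N_+}$ acts on $\hat c_+$ and $\mathcal A_{N_-}$ acts on $\hat c_-$. Exchanging $A'$ and $A''$ is the sign change $\hat c_-\mapsto-\hat c_-$, which commutes with the second step.

\subsubsection*{Arbitrary probes}
Let $\Gamma=N_-+1$, and write $\mathcal A_{N_-}$ as loss $1/\Gamma$ followed by an amplifier. Then $\Omega$ and $\Omega^\sw$ are the images, under one common channel, of $V_+\omega V_+^\dagger$ and $V_-\omega V_-^\dagger$. The passive isometries $V_\pm$ act on each probe mode by
\begin{align}
\hat a^\dagger\mapsto\sqrt{\tfrac\eta2}\,\hat c_+^\dagger\pm\sqrt{\tfrac{\eta}{2\Gamma}}\,\hat c_-^\dagger+\sqrt{\tfrac\eta2\big(1-\tfrac1\Gamma\big)}\,\hat e_1^\dagger+\sqrt{\eta'}\,\hat e_2^\dagger .
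\end{align}
The modes $\hat e_1,\hat e_2$ are discarded, which lets us give $\hat e_1$ the same sign in both cases. The two coefficient vectors have inner product $1-\eta/\Gamma$, so $V_+^\dagger V_-=(1-\eta/\Gamma)^{\hat N}$. For a purification $\varphi$ of $\omega$, Jensen's inequality gives
\begin{align}
\ip{V_+\varphi}{V_-\varphi}=\operatorname{tr}\big[\omega_A(1-\eta/\Gamma)^{\hat N}\big]\ge(1-\eta/\Gamma)^W .
\end{align}
The formula for the trace distance of pure states and data processing yield \eqref{eq:Dent}.

\subsubsection*{Unentangled probes}
The function $x\mapsto1-2\Phi(-\sqrt x)$ is increasing and concave, and the trace norm is convex. It therefore suffices to treat a product state $\omega_{AB}$ with mean probe photon number $W$, and we may drop $B$.

Let $q_0=\CN(1)$, let $D(\cdot\|\cdot)$ be relative entropy in nats, and let $\mathsf W_2$ be the quadratic Wasserstein distance. We use two known inequalities.
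\begin{itemize}
\item The heterodyne density $q$ of any $m$-mode state of finite energy has differential entropy at least $m(1+\ln\pi)$ \cite{lieb,carlen}. Since its second moment is $\langle\hat N\rangle+m$, this says $D(q\|q_0)\le\langle\hat N\rangle$.
\item Talagrand's inequality \cite{talagrand}, scaled to variance $1/2$ per real coordinate, says $\mathsf W_2(q,q_0)^2\le D(q\|q_0)$ for every law $q$.
\end{itemize}

Let $(Z_+,Z_-)$ be the heterodyne outcomes of $\hat c_\pm$ before the noise is added, and let $G_\pm\sim\CN(N_\pm-1)$ be independent of them and of each other. Put $Y=(Z_++G_+)/\sqrt{N_+}$. By the measure-and-prepare form of $\mathcal A_v$, one common channel produces $\Omega$ from $(Y,Z_-+G_-)$ and $\Omega^\sw$ from $(Y,-Z_-+G_-)$.

By \eqref{eq:het}, $(Y,Z_-)$ is the heterodyne outcome of the state in which $\hat c_+$ has been attenuated by $1/N_+$. That state has mean photon number $W'=\frac\eta2(1+1/N_+)W$. Let $q_y$ be the law of $Z_-$ given $Y=y$, and let $\check q_y$ be its reflection through the origin. The first inequality and the chain rule give $\mathbb E\,D(q_Y\|q_0)\le W'$. Since $q_0$ is invariant under reflection, the triangle inequality and the second inequality give
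\begin{align}
\mathbb E\,\mathsf W_2(q_Y,\check q_Y)^2\le4\,\mathbb E\,\mathsf W_2(q_Y,q_0)^2\le4W' .
\end{align}

Two copies of $\CN(v)$ centered at $z$ and $z'$ have total variation distance $1-2\Phi(-\|z-z'\|/\sqrt{2v})$. For each $y$, couple $q_y$ and $\check q_y$ optimally and apply this with $v=N_--1$. Convexity of the total variation distance and Jensen's inequality, first over the coupling and then over $Y$, give
\begin{align}
\Delta\le1-2\Phi\Big(-\sqrt{\tfrac{4W'}{2(N_--1)}}\Big),
\end{align}
which is \eqref{eq:Dsep}.

\end{document}
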